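\documentclass[11pt,letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\wK}{\widetilde K}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} #2\par\smallskip\noindent}

\begin{document}

\title{The embedding problem for Dirac manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

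\begin{abstract}
We determine which Dirac manifolds are submanifolds of Poisson manifolds. We show that every Dirac manifold embeds in a Poisson manifold of twice its dimension. A coregular embedding exists exactly when a class in odd complex $K$-theory vanishes, and this fails for a Dirac structure on the three-sphere. When the class vanishes, the embeddings transverse to the symplectic leaves are stably classified by a torsor over reduced $K$-theory. No rank condition is imposed on the Dirac structure. The existence results also hold in the presence of a twisting three-form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In symplectic geometry, closedness is the only restriction on the two-form inherited by a submanifold. Indeed, any closed two-form $\omega$ on $X$ is the pullback of the symplectic form $\omega_{can}+\pr^{*}\omega$ to the zero section of $T^{*}X$. If $\omega$ has constant rank, Gotay's theorem even provides a coisotropic embedding \cite{Go}. A submanifold $i:X\hookrightarrow(M,\pi)$ of a Poisson manifold inherits instead a family of Lagrangian subspaces $i^{!}L_{\pi}\subset TX\oplus T^{*}X$, which is a Dirac structure whenever it is smooth. Describing such submanifolds was the original motivation of Courant and Weinstein for introducing Dirac structures \cite{CW}, \cite{Co}. This paper concerns the converse problem: \emph{which Dirac manifolds arise in this way?}

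The symplectic construction does not carry over. For instance, if one pulls back the zero Poisson structure on $X$ to $T^{*}X$ and gauge transforms by $\omega_{can}$, then the leaves are the cotangent fibers with the zero two-form, so the result is nowhere Poisson. The best result we know of is due to Cattaneo and Zambon \cite[Thm.~8.1]{CZ}, see also Wade \cite{Wa}. It states that a Dirac manifold $(X,L)$ embeds coisotropically if and only if $L\cap TX$ has constant rank. The uniqueness of these embeddings was settled by Geudens \cite{Ge}. The rank condition excludes, for example, every Dirac structure that is Poisson at some points but not at others. To our knowledge, the existence of an embedding has remained open in general.

\medskip
\textbf{Definition.} An \textbf{embedding} of $(X,L)$ in a Poisson manifold $(M,\pi)$ is a smooth embedding $i:X\hookrightarrow M$ such that $i^{!}L_{\pi}=L$ at every point. It is \textbf{coregular} if $TX+\im\pi^{\sharp}$ has constant rank along $X$, and \textbf{transversal} if $TX+\im\pi^{\sharp}=TM|_{X}$.

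\medskip
Coregularity is the usual clean intersection condition that guarantees smoothness of $i^{!}L_{\pi}$, see \cite[Prop.~1.10]{Bu}. The problem therefore has two versions, with and without this condition, and they turn out to have different answers. The first is given in Section \ref{sec:embedding}.

\medskip
\textbf{Theorem A.} \emph{Every Dirac manifold of dimension $n$ embeds as a closed submanifold in a Poisson manifold of dimension $2n$. In general, this dimension cannot be lowered.}

\medskip
For coregular embeddings, our starting point is the main idea of \cite{Ge}. A coregular submanifold $X$ is a transversal in its local Poisson saturation. Near $X$, this saturation is obtained by pulling back $i^{!}L_{\pi}$ to a vector bundle and gauge transforming by a closed two-form, and only the value of that form along $X$ matters. In \cite{Ge}, this describes a given embedding. In Section \ref{sec:model} we use it in the opposite direction, to reduce the existence and the classification of embeddings to a problem about skew forms on vector bundles.

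Sections \ref{sec:class} and \ref{sec:coregular} solve that problem by means of Bott periodicity. Once a metric is chosen, Courant's Cayley transform \cite{Co} encodes $L$ as an orthogonal automorphism of $TX$. Its complexification defines a class $\kappa(L)\in K^{-1}(X)$.

\medskip
\textbf{Theorem B.} \emph{For a Dirac manifold $(X,L)$ of dimension $n$, the following are equivalent:}
\begin{enumerate}[i)]
\item \emph{$(X,L)$ has a coregular embedding in some Poisson manifold.}
\item \emph{$(X,L)$ has a transversal embedding in a Poisson manifold of dimension at most $3n$.}
\item \emph{$\kappa(L)=0$.}
\end{enumerate}

\medskip
Two transversal embeddings of $(X,L)$, in $P_{0}$ and in $P_{1}$, are \textbf{isomorphic} if there is a Poisson diffeomorphism between neighborhoods of $X$ that is the identity on $X$. They are \textbf{stably isomorphic} if the embeddings in $P_{0}\times\RR^{2k}$ and $P_{1}\times\RR^{2l}$ are isomorphic for some $k,l$, where the extra factors are symplectic. We view the reduced $K$-group $\wK(X)$ as the group of symplectic vector bundles over $X$ modulo trivial ones.

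\medskip
\textbf{Theorem C.} \emph{If $\kappa(L)=0$, then $\wK(X)$ acts freely and transitively on the set of stable isomorphism classes of transversal embeddings of $(X,L)$.}

\medskip
In particular, this classifies the local Poisson saturations of all coregular embeddings of $(X,L)$, up to stable isomorphism. We do not attempt to classify embeddings that are not coregular.

In Section \ref{sec:cases} we evaluate $\kappa$ in some particular cases:
\begin{enumerate}[i)]
\item \underline{Constant rank}: The class vanishes if $L\cap TX$ has constant rank, and also if the leaves of $L$ have constant dimension.
\item \underline{The three-sphere}: There is a Dirac structure on $S^{3}$, Poisson away from the equator, that has no coregular embedding. No such example exists in lower dimension.
\item \underline{Higher spheres}: The class can be non-zero on manifolds homotopy equivalent to $S^{7},S^{11},\dots$, so it cannot be replaced by an invariant of degree three.
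\end{enumerate}
Section \ref{sec:twisted} extends Theorems A and B to twisted Dirac structures. The Appendix contains a factorization lemma that allows $X$ to be non-compact.

Some of our tools have close relatives in the literature. The normal form around Dirac transversals is due to Bursztyn--Lima--Meinrenken \cite{BLM} and Frejlich--M\u{a}rcu\c{t} \cite{FM}. Alekseev and Meinrenken \cite{AM} used the Cayley transform to attach a Dixmier--Douady bundle to a Dirac structure, and our proof that $\kappa$ is an obstruction resembles their homotopy arguments. The converse is modeled on the theorem of Giroux \cite{Gi} and Latour \cite{La} on the existence of generating functions for Lagrangian immersions, with skew forms in place of quadratic forms. In the same spirit, Lemma \ref{composition} is a skew version of the composition formula for generating functions \cite{Si}.

\medskip
\noindent\emph{Terminology and notation.} The manifold $X$ is connected and without boundary, but need not be compact. We write $\pi^{\sharp}\alpha=\pi(\alpha,\cdot)$ and $L_{\pi}=\{\pi^{\sharp}\alpha+\alpha\}$. Let $V\to X$ be a vector bundle and $L\subset V\oplus V^{*}$ a Lagrangian subbundle. Each fiber of $L$ is determined by a pair $(S,\omega_{S})$, where $S=\pr_{V}(L)$ and $\omega_{S}(v,v')=\xi(v')$ for $v+\xi\in L$ and $v'\in S$. We say that $L$ \emph{is Poisson} if it is the graph of a bivector. Equivalently $L\cap V=0$, that is, each $\omega_{S}$ is non-degenerate. We use the following operations:
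\begin{itemize}
\item The gauge transformation $L^{B}=\{v+\xi+\iota_{v}B:v+\xi\in L\}$ has pair $(S,\omega_{S}+B|_{S})$.
\item The rescaling $\lambda L=\{v+\lambda\xi:v+\xi\in L\}$, for $\lambda\neq0$, has pair $(S,\lambda\omega_{S})$.
\item The product $L\times L'$ has pair $(S\oplus S',\omega_{S}\oplus\omega_{S'})$.
\item If $V$ is a tangent bundle, the pullback $f^{!}L$ has pair $((\dd f)^{-1}S,f^{*}\omega_{S})$.
\end{itemize}
The Lagrangian subbundles $V$ and $V^{*}$ have pairs $(V,0)$ and $(0,0)$, respectively.

\section{The embedding of a Dirac manifold}\label{sec:embedding}

In this section we prove Theorem A. We replace $T^{*}X$ by a neighborhood of the diagonal in $X\times X$, and we distribute the presymplectic forms over the two factors, with weights that have opposite signs and add up to one.

Choose an immersion $(\varphi_{1},\dots,\varphi_{N}):X\to\RR^{N}$ and let $g=\sum_{k}\dd\varphi_{k}^{2}$ be the induced metric. On $X\times X$, consider the closed two-form and the Dirac structure
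\[
B:=\sum_{k}\pr_{1}^{*}\dd\varphi_{k}\wedge\pr_{2}^{*}\dd\varphi_{k},\qquad D:=\big((2L)\times(-L)\big)^{B}.
\]

\begin{prop}\label{diagonal}
The Dirac structure $D$ is Poisson on a neighborhood of the diagonal, and its pullback under the diagonal map $\Delta:X\to X\times X$ equals $L$.
\end{prop}
\begin{proof}
Let $(S,\omega_{S})$ be the pair of $L$ at $x$. The pair of $D$ at $(x,x)$ is $(S\oplus S,\Omega)$, where
\[
\Omega\big((u_{1},u_{2}),(v_{1},v_{2})\big)=2\omega_{S}(u_{1},v_{1})-\omega_{S}(u_{2},v_{2})+g(u_{1},v_{2})-g(u_{2},v_{1}).
\]
Taking $(v_{1},v_{2})=(-u_{2},2u_{1})$, the terms involving $\omega_{S}$ cancel, and we get
\[
\Omega\big((u_{1},u_{2}),(-u_{2},2u_{1})\big)=2g(u_{1},u_{1})+g(u_{2},u_{2}).
\]
Hence $\Omega$ is non-degenerate. Being Poisson is an open condition, so the first claim follows. For the second, note that $(\dd\Delta)^{-1}(S\oplus S)=S$ and $\Omega((u,u),(v,v))=\omega_{S}(u,v)$.
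\end{proof}

\begin{proof}[Proof of Theorem A]
Let $M\subset X\times X$ be the open set on which $D$ is Poisson. By Proposition \ref{diagonal}, the diagonal map embeds $(X,L)$ as a closed submanifold of $M$. To see that the dimension is optimal, take $L=TX$. For any embedding, $T_{x}X$ is then an isotropic subspace of the symplectic vector space $\im\pi^{\sharp}_{x}$, so that $\dim M\geq2n$.
\end{proof}

\begin{remark}
For this embedding, $TX+\im\pi^{\sharp}$ has dimension $n+\dim S$. It is therefore coregular exactly when the leaves of $L$ have constant dimension. We will see that the failure of coregularity is sometimes unavoidable.
\end{remark}

\section{The local model}\label{sec:model}

This section translates the study of coregular embeddings into fiberwise linear algebra.

\begin{defi}
Let $L\subset V\oplus V^{*}$ be a Lagrangian subbundle. A \textbf{thickening} of $L$ is a pair $(E,b)$, consisting of a vector bundle $E\to X$ and a form $b\in\Gamma(\wedge^{2}(V\oplus E)^{*})$, such that $(L\times E)^{b}$ is Poisson. It is \textbf{adapted} if $b|_{V}=0$. Two thickenings are \textbf{homotopic} if they are isomorphic, through isomorphisms of $E$, to the endpoints of a smooth path $(E,b_{t})$ of thickenings. For adapted thickenings, we require the path to be adapted.
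\end{defi}

So $(E,b)$ is a thickening when $\omega_{S}+b$ is non-degenerate on $S\oplus E$ at each point. Extending covectors $\xi\in V^{*}$ by zero on $E$, the condition also reads
\begin{equation}\label{T}
v+\xi\in L,\quad e\in E,\quad\xi+\iota_{v+e}b=0\qquad\Longrightarrow\qquad v=0,\ e=0.
\end{equation}

Now let $X\subset(M,\pi)$ be a coregular embedding of $(X,L)$. Then $(\pi^{\sharp})^{-1}(TX)$ is a subbundle of $T^{*}M|_{X}$, and we choose a complement $C$ to it. The map $\pi^{\sharp}$ takes $C$ isomorphically onto a subbundle $E\subset TM|_{X}$ with $E\cap TX=0$. Define a skew form $b$ on $TX\oplus E$ by
\begin{equation}\label{b}
b|_{TX}=0,\qquad\iota_{\pi^{\sharp}\alpha}b=\alpha|_{TX\oplus E}\quad\text{for }\alpha\in C.
\end{equation}

\begin{lemma}\label{extract}
The pair $(E,b)$ is an adapted thickening of $L$, and its homotopy class does not depend on $C$.
\end{lemma}
\begin{proof}
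At each point we have $S=TX\cap\im\pi^{\sharp}$ and $\im\pi^{\sharp}=S\oplus E$. The symplectic form $\Omega$ on $\im\pi^{\sharp}$ restricts to $\omega_{S}$ on $S$, and it satisfies $\Omega(\pi^{\sharp}\alpha,\cdot)=\alpha$. Hence $\omega_{S}+b=\Omega$ on $S\oplus E$, which is non-degenerate. For the second claim, identify $E$ with $(TX+\im\pi^{\sharp})/TX$. Then $b$ depends smoothly on $C$, and the complements $C$ form an affine space.
\end{proof}

The following statement combines Theorem 1.6, Propositions 2.1 and 2.2 and Theorem 3.2 of \cite{Ge}. In the notation used there, $C=j\big((TX^{\perp_{\pi}})^{*}\big)$ and $b=-\sigma-\tau$.

\begin{thm}[Geudens]\label{geudens}
Let $X\subset(M,\pi)$ be a coregular embedding of $(X,L)$, and let $(E,b)$ be as in \eqref{b}.
\begin{enumerate}
\item The saturation of $X$ in a suitable neighborhood is an embedded Poisson submanifold $P$ with $TP|_{X}=TX\oplus E$, called the local Poisson saturation.
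\item Let $\eta$ be any closed two-form near the zero section of $\pr:E\to X$ that equals $b$ on $TE|_{X}=TX\oplus E$. Then $(\pr^{!}L)^{\eta}$ is Poisson near $X$. It is isomorphic to $P$ near $X$, by a diffeomorphism that is the identity on $X$.
\end{enumerate}
\end{thm}

In particular, $X\subset P$ is a transversal embedding of $(X,L)$. The model in (2) makes sense without an ambient manifold. Let $(E,b)$ be any adapted thickening of a Dirac structure $L$, and choose a linear connection on $E$. We define $\theta_{b}\in\Omega^{1}(E)$ by
\[
(\theta_{b})_{e}(v+f):=b\big(e,v+\tfrac12f\big),
\]
for a tangent vector at $e\in E_{x}$ with horizontal part $v\in T_{x}X$ and vertical part $f\in E_{x}$. This form vanishes along $X$, and $\dd\theta_{b}$ equals $b$ along $X$. Hence the Dirac structure $(\pr^{!}L)^{\dd\theta_{b}}$ equals $(L\times E)^{b}$ along $X$, so it is a Poisson structure $\pi_{b}$ on a neighborhood $U$ of $X$. The fibers of $E$ are tangent to its leaves, and $b|_{TX}=0$. Therefore the zero section is a transversal embedding of $(X,L)$ in $(U,\pi_{b})$.

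\begin{prop}\label{dictionary}
The assignment $(E,b)\mapsto(U,\pi_{b})$ induces a bijection from homotopy classes of adapted thickenings of $L$ to isomorphism classes of transversal embeddings of $(X,L)$.
\end{prop}
\begin{proof}
We divide the proof into two steps.

\step{1}{The assignment is well defined.}
A path of adapted thickenings and of connections gives a path of one-forms $\theta_{t}$ vanishing along $X$. By compactness of $[0,1]$, the Dirac structures $(\pr^{!}L)^{\dd\theta_{t}}$ are Poisson structures $\pi_{t}$ on a common neighborhood of $X$. By the Moser theorem for Poisson structures \cite[Thm.~2.11]{Me}, the isotopy generated by $-\pi_{t}^{\sharp}(\dot\theta_{t})$ identifies $\pi_{0}$ with $\pi_{t}$ wherever it is defined. This vector field vanishes along $X$. So the isotopy fixes $X$ and is defined near $X$ up to time one.

\step{2}{The construction \eqref{b} is an inverse.}
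By Lemma \ref{extract}, it associates a homotopy class of adapted thickenings to each isomorphism class of transversal embeddings. For a transversal embedding, $P$ is open in $M$, so Theorem \ref{geudens} shows that the embedding is isomorphic to the model of its thickening. Conversely, start with $(E,b)$. For $e\in E$ we have $e+\iota_{e}b\in(L\times E)^{b}$, that is, $\pi_{b}^{\sharp}(\iota_{e}b)=e$. Hence $C:=\{\iota_{e}b:e\in E\}$ is a complement to $(\pi_{b}^{\sharp})^{-1}(TX)$, and with this choice \eqref{b} returns $(E,b)$.
\end{proof}

\section{The obstruction class}\label{sec:class}

We now determine when a Lagrangian subbundle $L\subset V\oplus V^{*}$ has a thickening. Integrability plays no role in this section.

Choose a metric on $V$ and use it to identify $V^{*}$ with $V$. The Lagrangian subbundles of $V\oplus V^{*}$ correspond bijectively to the orthogonal automorphisms $A$ of $V$, see \cite{Co} or \cite[\S2]{AM}, through
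\[
L_{A}:=\big\{\big((1-A)u,(1+A)u\big):u\in V\big\}.
\]
We have $L_{1}=V^{*}$, $L_{-1}=V$ and $L_{A\oplus A'}=L_{A}\times L_{A'}$. Moreover,
\begin{equation}\label{kernels}
L_{A}\cap V\cong\ker(1+A),\qquad L_{A}\cap V^{*}\cong\ker(1-A).
\end{equation}

We use representable $K$-theory, so that $KO^{-1}(X)=[X,\mathrm O]$ and $K^{-1}(X)=[X,\mathrm U]$. Choose a bundle $G$ such that $V\oplus G$ is trivial. Then $A\oplus1_{G}$ is a map $X\to\mathrm O(m)$, and it defines a class $[V,A]\in KO^{-1}(X)$. This class is independent of the choices, homotopy invariant, and additive under direct sums. Let $c:KO^{-1}(X)\to K^{-1}(X)$ be complexification.

\begin{defi}
The \textbf{obstruction class} of $L=L_{A}$ is $\kappa(L):=c[V,A]\in K^{-1}(X)$.
\end{defi}

Since metrics form a convex set, $\kappa(L)$ does not depend on the metric. It is invariant under homotopies of $L$, and in particular under gauge transformations.

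We need one consequence of Bott periodicity, namely the exactness of the sequence
\begin{equation}\label{bott}
KO^{0}(X)\longrightarrow KO^{-1}(X)\overset{c}{\longrightarrow}K^{-1}(X),
\end{equation}
see \cite[\S3]{At}. The first map is multiplication by the generator of $KO^{-1}(\mathrm{pt})=\ZZ/2$, so it sends the class of a vector bundle $F$ to $[F,-1]$. Since $X$ is finite-dimensional, $KO^{0}(X)$ is generated by vector bundles. Since also $2[F,-1]=0$, every element of $\ker c$ has the form $[F,-1]$.

If $(E,b)$ is a thickening and $(F,\omega_{F})$ is a symplectic vector bundle, then
\[
(E,b)+F:=(E\oplus F,b+\omega_{F})
\]
is again a thickening. Let $\cT(L)$ be the set of homotopy classes of thickenings of $L$, modulo the addition of trivial symplectic bundles. Let $\cT_{0}(L)$ be the analogous set for adapted thickenings. The group $\wK(X)$ acts on both sets, and \emph{equivariant} will refer to this action. For a real vector bundle $F$, we write $\cH(F)$ for $F^{*}\oplus F$ with its canonical symplectic form.

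The main point is that thickenings can be transported along the action of a bivector $\beta\in\Gamma(\wedge^{2}V)$, at the cost of enlarging $E$. We write $e^{\beta}L:=\{v+\beta^{\sharp}\xi+\xi:v+\xi\in L\}$. Given a thickening $(E,b)$ of $L$, we set $\Phi_{\beta}(E,b):=(V^{*}\oplus V\oplus E,b_{\beta})$, where
\[
b_{\beta}(z,z'):=\langle p',w-v\rangle-\langle p,w'-v'\rangle-\beta(p,p')+b(v+e,v'+e')
\]
for $z=(w,p,v,e)$ and $z'=(w',p',v',e')$ in $V\oplus(V^{*}\oplus V\oplus E)$.

\begin{lemma}\label{composition}
Let $(E,b)$ be a thickening of $L$.
\begin{enumerate}
\item $\Phi_{\beta}(E,b)$ is an adapted thickening of $e^{\beta}L$.
\item $\Phi_{0}(E,b)$ is homotopic to $(E,b)+\cH(V)$. The homotopy is adapted if $(E,b)$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $b_{\beta}$ vanishes on the first summand $V$. To check \eqref{T}, assume that $w+\xi\in e^{\beta}L$ and that $\xi(w')+b_{\beta}(z,z')=0$ for all $z'$. The coefficients of $w'$, of $p'$ and of $(v',e')$ give
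\[
p=\xi,\qquad w=v+\beta^{\sharp}p,\qquad p+\iota_{v+e}b=0.
\]
The first two equations imply that $v+\xi\in L$. By the third equation and \eqref{T}, we get $v=0$ and $e=0$. Then $p=0$, and finally $w=0$.

(2) For $t\in[0,1]$, put $y=(1-t^{2})w+tv$ and $y'=(1-t^{2})w'+tv'$, and define
\[
b^{t}(z,z'):=\langle p',tw-v\rangle-\langle p,tw'-v'\rangle+b(y+e,y'+e').
\]
At $t=1$ this is the form of $\Phi_{0}(E,b)$, and at $t=0$ it is the form of $(E,b)+\cH(V)$. Its restriction to the first summand is $(1-t^{2})^{2}b|_{V}$. It remains to check \eqref{T}.

Assume that $w+\xi\in L$ and that $\xi(w')+b^{t}(z,z')=0$ for all $z'$. The coefficient of $p'$ gives $v=tw$, hence $y=w$. Write $\mu:=\iota_{w+e}b$. The coefficients of $e'$, $v'$ and $w'$ give
\[
\mu|_{E}=0,\qquad p=-t\mu|_{V},\qquad\xi-tp+(1-t^{2})\mu|_{V}=0.
\]
It follows that $\xi+\iota_{w+e}b=0$. So $w=0$ and $e=0$, and then also $v=0$ and $p=0$.
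\end{proof}

\begin{cor}\label{transport}
\begin{enumerate}
\item The natural map $\cT_{0}(L)\to\cT(L)$ is an equivariant bijection.
\item Let $A,A'$ be orthogonal automorphisms of $V$, and assume that $-1$ is nowhere an eigenvalue of $A$. Then there is an equivariant bijection $\cT(L_{A'})\to\cT(L_{AA'})$.
\end{enumerate}
\end{cor}
\begin{proof}
The operation $\Phi_{\beta}$ respects homotopies and commutes with adding symplectic bundles. So it induces equivariant maps on classes.

(1) We get a map $\Phi_{0}:\cT(L)\to\cT_{0}(L)$. By Lemma \ref{composition}(2), both of its composites with the natural map are translations by $\cH(V)$. These are bijective, hence so is the natural map.

(2) We first note that the following three operations on $L$ induce equivariant bijections on $\cT$.
\begin{itemize}
\item For a gauge transformation by $B$, send $(E,b)$ to $(E,b-B)$.
\item For an automorphism $a$ of $V$, send $(E,b)$ to $(E,(a^{-1}\oplus1)^{*}b)$.
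\item For a bivector $\beta$, use $\Phi_{\beta}$. Indeed, $t\mapsto\Phi_{-t\beta}\Phi_{t\beta}(E,b)$ is a path of thickenings of the fixed bundle $L$. Hence $\Phi_{-\beta}\Phi_{\beta}=\Phi_{0}\Phi_{0}$ on $\cT(L)$, and this is a translation. The same holds for $\Phi_{\beta}\Phi_{-\beta}$ on $\cT(e^{\beta}L)$, so $\Phi_{\beta}$ is bijective.
\end{itemize}
Now put $a:=\frac12(1+A)$, which is invertible, and $s:=(1-A)(1+A)^{-1}$, which is skew. Using that $(a^{*})^{-1}=2A(1+A)^{-1}$, one has the following identity of automorphisms of $V\oplus V^{*}$:
\[
\frac12\begin{pmatrix}1+A&1-A\\1-A&1+A\end{pmatrix}
=\begin{pmatrix}1&0\\s&1\end{pmatrix}
\begin{pmatrix}a&0\\0&(a^{*})^{-1}\end{pmatrix}
\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
The left hand side maps $(u-u',u+u')$ to $(u-Au',u+Au')$, so it takes $L_{A'}$ to $L_{AA'}$. The right hand side is a composite of the three operations above.
\end{proof}

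We can now prove the main result of this section.

\begin{thm}\label{linear}
A Lagrangian subbundle $L\subset V\oplus V^{*}$ has a thickening if and only if $\kappa(L)=0$. In that case, $\wK(X)$ acts freely and transitively on $\cT(L)$.
\end{thm}
\begin{proof}
Write $L=L_{A}$. The proof consists of four steps.

\step{1}{If $L$ has a thickening $(E,b)$, then $\kappa(L)=0$.}
The path $(L\times E)^{tb}$ joins $L\times E=L_{A\oplus-1}$ to the graph of a bivector. Scaling this bivector to zero, we arrive at $(V\oplus E)^{*}=L_{1}$. Hence $[V,A]+[E,-1]=0$. The path $e^{i\pi t}$ of unitary automorphisms of $E\otimes\CC$ shows that $c[E,-1]=0$. So $\kappa(L)=0$.

\step{2}{The action on $\cT(V^{*})$ is free and transitive.}
For $L=V^{*}$ we have $S=0$. So $(E,b)$ is a thickening exactly when $b|_{E}$ is symplectic. The other components of $b$ can be scaled to zero, and homotopic symplectic forms on $E$ define isomorphic symplectic bundles. Hence $\cT(V^{*})\cong\wK(X)$ equivariantly.

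\step{3}{If $\kappa(L)=0$, then the action on $\cT(L\times F\times G^{*})$ is free and transitive for suitable vector bundles $F$ and $G$.}
By \eqref{bott}, there is a vector bundle $F$ with $[V,A]=[F,-1]$. This class has order at most two, so $[V\oplus F,A\oplus-1]=0$. Choose $G$ such that $V\oplus F\oplus G$ is trivial, of rank $m\geq3$. Since $X$ is finite-dimensional, we can take $m$ so large that
\[
A':=A\oplus(-1_{F})\oplus1_{G}:X\to\mathrm O(m)
\]
is homotopic to the constant map $1$. By Lemma \ref{factor} in the Appendix, $A'$ is a finite product of smooth maps that nowhere have the eigenvalue $-1$. Applying Corollary \ref{transport}(2) to each factor gives an equivariant bijection $\cT(L_{1})\to\cT(L_{A'})$. As $L_{A'}=L\times F\times G^{*}$, the claim follows from Step 2.

\step{4}{The same holds for $\cT(L)$.}
Write $L':=L\times F\times G^{*}$. Its pair is $(S\oplus F,\omega_{S}\oplus0)$. If $(E,b)$ is a thickening of $L'$, then $F\oplus E$, with the restriction of $b$ to $V\oplus F\oplus E$, is a thickening of $L$. This defines an equivariant map $r:\cT(L')\to\cT(L)$. In particular, $\cT(L)$ is non-empty.

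Conversely, let $(E,b)$ be a thickening of $L$. Adding to $b$ the canonical form on $F^{*}\oplus F$, and extending by zero on $G$, makes $F^{*}\oplus E$ a thickening of $L'$. This defines an equivariant map $q:\cT(L)\to\cT(L')$. The composite $r\circ q$ is translation by $\cH(F)$, so $q$ is injective. Its image is a non-empty invariant subset of $\cT(L')$, hence all of $\cT(L')$ by Step 3. So $q$ is an equivariant bijection, which finishes the proof.
\end{proof}

\section{Coregular embeddings}\label{sec:coregular}

We return to a Dirac manifold $(X,L)$ of dimension $n$. The previous section gives no control on the rank of $E$. The next lemma provides it.

\begin{lemma}\label{rank}
Every class in $\cT_{0}(L)$ contains an adapted thickening $(E,b)$ with $\operatorname{rk}E\leq2n$.
\end{lemma}
\begin{proof}
Let $(E,b)$ be an adapted thickening of rank $r>2n$. We show that, after a homotopy, it splits off a trivial symplectic plane.

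Consider the bundle map $\tau:E\to T^{*}X$ given by $\tau(e)=(\iota_{e}b)|_{TX}$. The non-surjective linear maps $\RR^{r}\to\RR^{n}$ form a finite union of submanifolds of codimension at least $r-n+1>n$. Being a thickening is an open condition on $b$. So by transversality, after a small adapted homotopy we may assume that $\tau$ is surjective.

Then $\ker\tau$ is a vector bundle of rank $r-n>n$, so it has a nowhere vanishing section $e$. The covector $\iota_{e}b$ vanishes on $TX$, and it is nowhere zero by \eqref{T}. Hence there is a section $f$ of $E$ with $b(e,f)=1$. Let $E'$ be the $b$-orthogonal of $\operatorname{Span}\{e,f\}$ in $E$.

For $t\in[0,1]$, let $h_{t}$ be the automorphism of $TX\oplus E$ that is the identity on $E$ and satisfies
\[
h_{t}(v)=v-t\,b(v,f)\,e\qquad\text{for }v\in TX.
\]
It preserves $L\times E$, so $(E,h_{t}^{*}b)$ is a path of thickenings. The path is adapted because $b(e,TX)=0$. Finally, $h_{1}(v)$ is $b$-orthogonal to both $e$ and $f$. Therefore $(E,h_{1}^{*}b)$ is the sum of an adapted thickening on $E'$ and the trivial symplectic bundle $\operatorname{Span}\{e,f\}$.
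\end{proof}

\begin{proof}[Proof of Theorem B]
The implication ii)$\Rightarrow$i) is clear. If i) holds, then $L$ has a thickening by Lemma \ref{extract}, so $\kappa(L)=0$ by Theorem \ref{linear}. If iii) holds, then $\cT_{0}(L)$ is non-empty by Theorem \ref{linear} and Corollary \ref{transport}(1). Lemma \ref{rank} gives an adapted thickening $(E,b)$ of rank at most $2n$. The zero section of $(U,\pi_{b})$ is then a transversal embedding with $\dim U\leq3n$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For the product connection, the local model of $(E,b)+\RR^{2k}$ is the product of $(U,\pi_{b})$ with the symplectic vector space $\RR^{2k}$. Hence Proposition \ref{dictionary} identifies the stable isomorphism classes of transversal embeddings with $\cT_{0}(L)$. The result now follows from Corollary \ref{transport}(1) and Theorem \ref{linear}.
\end{proof}

Explicitly, a symplectic vector bundle $F$ acts by replacing the local model of $(E,b)$ with that of $(E,b)+F$. We refer to this as \emph{coupling} with $F$.

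\begin{remark}
The class $\kappa$ also decides when a Dirac structure is stably gauge equivalent to a Poisson structure. Namely, $\kappa(L)=0$ if and only if there is a vector bundle $\pr:E\to X$ such that $\pr^{!}L$ is gauge equivalent to a Poisson structure near the zero section. One implication is given by the local model. For the other, note that the value along $X$ of the gauge two-form is a thickening of $L$.
\end{remark}

\section{Some particular cases}\label{sec:cases}

\subsection{Vanishing of the obstruction}

\begin{prop}\label{vanishing}
We have $\kappa(L)=0$ in each of the following cases:
\begin{enumerate}[i)]
\item $L\cap TX$ has constant rank.
\item The leaves of $L$ have constant dimension.
\item $H^{k}(X;\ZZ)=0$ for all odd $k\geq3$. This holds in particular if $\dim X\leq2$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $L=L_{A}$. In cases i) and ii), formula \eqref{kernels} shows that $\ker(A-\varepsilon)$ is a subbundle, for $\varepsilon=-1$ and $\varepsilon=1$ respectively. So $A=\varepsilon\oplus A'$, where $A'$ nowhere has the eigenvalue $\varepsilon$. The spectrum of each summand omits a fixed point of the unit circle. By functional calculus, the complexification of each summand is then homotopic to $1$.

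In case iii), the determinant of $A$ is constant, so $\kappa(L)$ is represented by a map $X\to\mathrm{SU}$. The obstructions to contracting this map lie in the groups $H^{k}(X;\pi_{k}\mathrm{SU})$. These vanish, because $\pi_{k}\mathrm{SU}$ is $\ZZ$ for odd $k\geq3$ and zero otherwise.
\end{proof}

In case i), the coisotropic embedding of Cattaneo and Zambon is the local model of a thickening with $E=(L\cap TX)^{*}$. It is transversal, so it provides a base point in Theorem C. Consequently, the local Poisson saturation of \emph{any} coregular embedding of $(X,L)$ is stably isomorphic to the coupling of their model with a symplectic vector bundle, whose class in $\wK(X)$ is unique.

\subsection{Closed two-forms}

If $L$ is the graph of a closed two-form, then any embedding takes $X$ into a single leaf. So the transversal embeddings are, near $X$, the embeddings in symplectic manifolds $P$. The assignment $P\mapsto[TP|_{X}]\in\wK(X)$ is equivariant, hence bijective on stable classes by Theorem C. We recover a stable form of Weinstein's neighborhood theorem \cite{We}.

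\subsection{Dirac manifolds without coregular embeddings}

Recall from \cite{SW} that a closed three-form $H$ can be used to twist the Courant bracket. The condition for $L$ to be an $H$-twisted Dirac structure differs from the untwisted one by the term $H(v,v',v'')$, with $v,v',v''\in S$. Gauge transforming by an arbitrary two-form $B$ changes the twist by $\dd B$, up to sign.

Let $G$ be a compact connected Lie group with a bi-invariant metric. Its \emph{Cartan--Dirac structure} $L_{G}$ is twisted by a multiple of the Cartan three-form, and its leaves are the conjugacy classes \cite{SW}, \cite{ABM}. In the left trivialization of $TG$, and after rescaling the metric, it is $L_{A}$ for $A(g)=\Ad_{g^{-1}}$.

\begin{lemma}\label{cartan}
If $G$ is not abelian, then $\kappa(L_{G})\neq0$.
\end{lemma}
\begin{proof}
The class $-\kappa(L_{G})$ is represented by $\Ad:G\to\mathrm U(\mathfrak g_{\CC})$. The closed form $\operatorname{tr}\big((u^{-1}\dd u)^{3}\big)$ on the unitary groups is compatible with stabilization. Its pullback under $\Ad$ is a non-zero multiple of the bi-invariant form $(x,y,z)\mapsto\operatorname{tr}(\mathrm{ad}_{x}\mathrm{ad}_{[y,z]})$. The Killing form is definite on $[\mathfrak g,\mathfrak g]\neq0$, so this form is non-zero. A non-zero bi-invariant form on a compact group is not exact. Hence $\Ad$ is not stably null-homotopic.
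\end{proof}

\begin{ex}
Take $G=\mathrm{SU}(2)=S^{3}$. The conjugacy classes have dimension at most two, so the twist vanishes on them. Hence $L_{G}$ is an ordinary Dirac structure on $S^{3}$. By \eqref{kernels}, it is Poisson except along the equator $\operatorname{tr}g=0$, where its kernel has rank two.

By Lemma \ref{cartan} and Theorem B, this Dirac manifold has no coregular embedding in any Poisson manifold. By Theorem A, it nevertheless embeds in a Poisson manifold of dimension six. Proposition \ref{vanishing} shows that there is no such example with $\dim X<3$.
\end{ex}

\begin{ex}
Let $j\geq2$ and $N=2j$, and let the smooth map $f:S^{4j-1}\to\mathrm{SU}(N)$ generate $\pi_{4j-1}\mathrm{SU}(N)\cong\pi_{4j-1}\mathrm U\cong\ZZ$. For a small ball $O\subset\mathfrak{su}(N)$ around the origin, the map
\[
\phi:X:=S^{4j-1}\times O\to G:=\mathrm{SU}(N),\qquad\phi(y,u)=f(y)\exp(u),
\]
is a submersion. Since $H^{3}(X;\RR)=0$, a gauge transformation turns $\phi^{!}L_{G}$ into an ordinary Dirac structure $L$ on $X$.

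In a splitting $TX\cong\phi^{*}TG\oplus\ker\dd\phi$, we have $\phi^{!}L_{G}=\phi^{*}L_{G}\times\ker\dd\phi$. Therefore $\kappa(L)=\phi^{*}\kappa(L_{G})$. Now $\mathfrak{su}(N)_{\CC}\oplus\CC\cong\CC^{N}\otimes\overline{\CC^{N}}$ as representations, and complex conjugation acts on $\pi_{4j-1}\mathrm U$ by $(-1)^{2j}=1$. We obtain
\[
\kappa(L)=-[f\otimes\bar f]=-N[f]-N[\bar f]=-2N[f]\neq0.
\]
So $(X,L)$ has no coregular embedding. Yet the cohomology of $X$ vanishes in degrees one and three, and hence so does the Dixmier--Douady class of \cite{AM}.
\end{ex}

\section{Embeddings in twisted Dirac geometry}\label{sec:twisted}

Let $L$ be an $H$-twisted Dirac structure on $X$. An embedding of $(X,L,H)$ in a twisted Poisson manifold $(M,\pi,H_{M})$ is a smooth embedding $i$ with $i^{!}L_{\pi}=L$ and $i^{*}H_{M}=H$. Coregular and transversal embeddings are defined as before.

\begin{thm}\label{twisted}
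Theorems A and B hold for embeddings of twisted Dirac manifolds in twisted Poisson manifolds.
\end{thm}
\begin{proof}
The structure $\lambda L$ is $\lambda H$-twisted. So the structure $D$ of Section \ref{sec:embedding} is twisted by $2\pr_{1}^{*}H-\pr_{2}^{*}H$, whose pullback to the diagonal is $H$. The proof of Proposition \ref{diagonal} is pointwise, so it applies without change.

The proof of Theorem B uses Lemma \ref{extract}, the results of Section \ref{sec:class} and Lemma \ref{rank}, none of which involves integrability. It also uses the model $(\pr^{!}L)^{\dd\theta_{b}}$. This is now twisted by $\pr^{*}H$, whose pullback to the zero section is $H$.
\end{proof}

Combining this with Lemma \ref{cartan}, we obtain the following.

\begin{cor}
The Cartan--Dirac structure of a compact connected Lie group $G$ embeds in a twisted Poisson manifold of dimension $2\dim G$. If $G$ is not abelian, it has no coregular embedding in any finite-dimensional twisted Poisson manifold.
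\end{cor}

\section{Appendix}

We prove the factorization used in Theorem \ref{linear}. For compact $X$, it follows by subdividing a null-homotopy. For non-compact $X$, we need the following theorem of Calder and Siegel \cite{CS}. Let $X$ be a finite-dimensional normal space, and let $Y$ be a finite complex with finite fundamental group. Then homotopic maps $X\to Y$ are \emph{uniformly} homotopic, meaning that some homotopy between them extends to $\beta X\times[0,1]$. Here $\beta X$ denotes the Stone--\v{C}ech compactification.

\begin{lemma}\label{factor}
Let $X$ be a manifold, let $m\geq3$, and let $A:X\to\mathrm O(m)$ be a smooth map homotopic to the constant map $1$. Then $A$ is a product of finitely many smooth maps $X\to\mathrm{SO}(m)$ that nowhere have the eigenvalue $-1$.
\end{lemma}
\begin{proof}
The homotopy takes values in $\mathrm{SO}(m)$, whose fundamental group is finite. So there is a uniform homotopy $h_{t}$ with $h_{0}=1$ and $h_{1}=A$. Since $\beta X$ is compact, there is an integer $k$ such that
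\[
\sup_{X}\|h_{l/k}-h_{(l-1)/k}\|<\tfrac12\qquad\text{for }l=1,\dots,k,
\]
in the operator norm. Choose smooth maps $A_{l}:X\to\mathrm{SO}(m)$ within distance $\frac12$ of $h_{l/k}$, with $A_{0}=1$ and $A_{k}=A$. Then $\|A_{l}A_{l-1}^{-1}-1\|<2$ everywhere, so $-1$ is nowhere an eigenvalue of $A_{l}A_{l-1}^{-1}$. The required factorization is $A=(A_{k}A_{k-1}^{-1})\cdots(A_{1}A_{0}^{-1})$.
\end{proof}

\end{document}
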